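\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsfonts,amssymb,amsmath}
\newcommand{\cG}{{\cal G}}
\newcommand{\cF}{{\cal F}}

\begin{document}

\title{Synchronization in Barab\'asi--Albert Networks: the Advantage of Load Weighting is a Finite-Size Effect}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
I prove that the load weighting of [Chavez, Hwang, Amann, Hentschel, \& Boccaletti, PRL {\bf 94}, 218701 (2005)] gives Barab\'asi--Albert networks an eigenratio of exact order $(\ln N/\ln\ln N)^2$. Among all real powers of the load only the zeroth, which is plain degree normalization, keeps the eigenratio bounded.
\end{abstract}

\maketitle

How easily $N$ identical oscillators synchronize is usually judged from the eigenratio $R=\lambda_N/\lambda_2$ of their coupling matrix. When the master stability function is negative on a bounded interval, $R$ must stay below the ratio of the endpoints of that interval \cite{Barahona}. Hubs make $R$ large in scale-free networks \cite{Nishi}. Motter, Zhou and Kurths \cite{Motter} removed this effect by dividing the input of each node by its degree, and found an eigenratio that does not grow with $N$.

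Chavez {\it et al.} \cite{Chavez} kept the total inputs equal but weighted the links by their load. Let each pair of nodes exchange one unit of {\it traffic}, split evenly among its shortest paths, and let the load $b_{ij}$ be the traffic on the link $ij$. The coupling matrix is
\begin{equation}
G_{ii}=1,\quad G_{ij}=-\frac{b_{ij}^{\alpha}}{\sigma_i},\quad
\sigma_i=\sum_{j\sim i}b_{ij}^{\alpha},
\label{G}
\end{equation}
with $G_{ij}=0$ for unlinked nodes. I write $R_\alpha$ for its eigenratio. The case $\alpha=0$ is the scheme of Ref.~\cite{Motter}, and simulations showed that $\alpha\approx1$ does better.

Mat\'{\i}as \cite{Matias} argued that this scheme, like the age-ordered one of Ref.~\cite{Hwang}, is a close variant of degree normalization. He put the gain $R_0/R_\alpha$ at no more than $1.2$ and left open how it depends on $N$. The later studies of load weighting that I know are numerical \cite{Chavez06,Jalili}. The estimate of Ref.~\cite{Zhou} for sufficiently random weighted networks would suggest no dependence on $N$ once the inputs are equal. Other weightings, supported on oriented spanning trees, reach $R=1$ \cite{NM}, but this says nothing about Eq.~(\ref{G}).

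Here I settle the size dependence for Barab\'asi--Albert networks \cite{BA}. Let $\cG$ be the precise version of the model given in Ref.~\cite{BR}, with $m$ links per new node and with loops and repeated links discarded. Put $\ell=\ln N/\ln\ln N$. The abbreviation whp means with probability tending to one as $N\to\infty$.

\medskip\noindent{\bf Theorem.} {\it Fix $m\ge2$, a real $\alpha$ and $\varepsilon>0$. Then whp}
\begin{align}
R_\alpha&\ge\Big(\frac{4}{9\pi^2}-\varepsilon\Big)\ell^2 &&\text{if }\alpha>0,\label{pos}\\
R_\alpha&\ge N^{|\alpha|/2-\varepsilon} &&\text{if }\alpha<0,\label{neg}\\
R_1&\le\Big(\frac{16}{\pi^2}+\varepsilon\Big)\ell^2,&&R_0\le(120m)^2.\label{up}
\end{align}

\noindent Thus the gain $R_0/R_1$ tends to zero, exactly as $\ell^{-2}$ up to constants. The new content lies in the lower bounds. The boundedness of $R_0$ is known \cite{MPS,MRSS,SlyYang}, and the bound on $R_1$ is a version of the canonical path method \cite{DS}.

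The reason for Eq.~(\ref{pos}) is that a few unusually short chains between hubs attract far more traffic than the links on their sides. After weighting, such a chain behaves like a bare path, the familiar obstacle to mixing in sparse random graphs \cite{FR}.

I begin with the upper bounds. The eigenvalues of $G$ are the min-max values of
\begin{equation}
Q(f)=\frac{\sum_{\text{links }ij}b_{ij}^\alpha(f_i-f_j)^2}{\sum_i\sigma_if_i^2},
\end{equation}
so they are real, and $1\le\lambda_N\le2$. Two published results are needed. First, for every $\delta>0$, whp $\cG$ is connected and has diameter $D\le(1+\delta)\ell$ \cite{BR}. Second, before repeated links are discarded, whp every set $W$ of at most $N/2$ nodes has at least $0.03418\,m|W|$ outgoing links \cite{MRSS}. No link has multiplicity above $m$, and $W$ contains at most $m|W|$ links. Hence $\cG$ has conductance at least $1/(60m)$, and Cheeger's inequality gives the bound on $R_0$.

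For $\alpha=1$, set $\theta=\pi/(2D)$. Any real numbers $g_0,\dots,g_D$ satisfy
\begin{multline}
\sum_{i=1}^D(g_i-g_{i-1})^2+2g_0g_D\sin\theta\\
\ge(1-\cos\theta)\sum_{i=1}^D(g_i^2+g_{i-1}^2).
\label{wirt}
\end{multline}
Indeed, the difference of the two sides is a quadratic form whose matrix annihilates the vectors $\cos i\theta$ and $\sin i\theta$. Subtracting multiples of these, one may assume $g_0=g_D=0$. The form is then at least $2[\cos\theta-\cos(\pi/D)]\sum_ig_i^2\ge0$.

Apply Eq.~(\ref{wirt}) to the values of $f$ along a shortest path from $s$ to $t$, repeating the last value as needed, and drop the repeated terms on the right. Average over the shortest paths and sum over all ordered pairs $(s,t)$, including $s=t$. The terms $g_0g_D$ add up to $(\sum_if_i)^2$. Therefore $Q\ge1-\cos\theta$ on the hyperplane $\sum_if_i=0$, so $\lambda_2\ge1-\cos(\pi/2D)$. This proves Eq.~(\ref{up}).

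For the lower bounds I use the random pairing representation of Bollob\'as and Riordan \cite{BR}. The path estimates and the growth argument of Lemma~1 below also adapt their ideas. Let $\Gamma_j$ be the sum of the first $j$ of a sequence of independent unit exponentials, with $\Gamma_0=0$. Node $u\in\{1,\dots,N\}$ owns the interval $(\Gamma_{m(u-1)}^{1/2},\Gamma_{mu}^{1/2}]$. Node $v$ has $m$ {\it stubs}, numbered $m(v-1)<j\le mv$. Given the $\Gamma_j$, stub $j$ lands independently on the owner of a uniform point of $(0,\Gamma_j^{1/2}]$, and so creates a link\footnote{Ref.~\cite{BR} uses the order statistics of $mN$ independent variables of density $2x$ on $[0,1]$. These have the joint law of $(\Gamma_j/\Gamma_{mN+1})^{1/2}$, and the common scale is irrelevant.}.

Put $\xi_u=\Gamma_{mu}-\Gamma_{m(u-1)}$. Call $u$ {\it regular} if $\xi_u\ge1$, and give it the {\it color} $1$, $2$, $3$ or $4$ according to its residue modulo $4$. The strong law of large numbers and the Borel--Cantelli lemma give the following facts almost surely. The ratio $\Gamma_j/j$ is bounded away from $0$ and $\infty$, $\xi_u=O(\ln(u+1))$, and $\sum_{u\le n}(1+\xi_u)^2=O(n)$. Moreover, for large $N$, regular nodes of each color make up a fixed positive fraction of every block of at least $\ln^2N$ consecutive nodes.

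I condition on such a sequence $\Gamma$. By bounded convergence, a statement that holds whp for almost every $\Gamma$ also holds whp unconditionally. Positive constants $c,C$ may depend on $\Gamma$ and on fixed parameters, and $a\lesssim b$ means $a\le N^{o(1)}b$, uniformly in the nodes involved. For $u<v$, a given stub of $v$ lands on $u$ with probability
\begin{equation}
c\,\xi_u/\sqrt{uv}\le P(v\to u)\le C\,\xi_u/\sqrt{uv}.
\label{stub}
\end{equation}

Let $a_u=C(1+\xi_u)/\sqrt u$ with $C$ large, and give a labeled graph $F$ the {\it weight} $a(F)=\prod_{uv\in F}a_ua_v$. Distinct links need distinct stubs, so
\begin{equation}
P(F\subset\cG)\le a(F).
\label{first}
\end{equation}
Define the {\it height} $h(u)$ by $u=N^{1-2h(u)}$. Then $a_u\lesssim N^{h(u)-1/2}$, $\sum_ua_u\lesssim N^{1/2}$ and $\sum_ua_u^2\le C\ln N$. Note also that $(C\ln N)^k=N^{k/\ell+o(1)}$ for $k\le2\ell$. Summing over inner nodes shows that the possible paths of length at most $k\le2\ell$ have total weight
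\begin{align}
&\lesssim N^{h(p)+k/\ell}&&\text{if they start at }p,\label{one}\\
&\lesssim N^{h(p)+h(p')-1+k/\ell}&&\text{if they join }p\ne p'.\label{two}
\end{align}

The estimate (\ref{one}) is nearly attained from hubs. Fix a small $\delta>0$. Call the nodes in $A=(N^{1-2\delta},N^{1-\delta}]$ and $B=(N^{1-\delta},N/2]$ {\it bulk} nodes, and those above $N/2$ {\it late} nodes. Both kinds have height at most $\delta$. A {\it hub} is a regular node of height at least $2\delta$. An {\it arm} is a path that starts at a hub and otherwise consists of regular bulk nodes of one color. Arms do not depend on the stubs of late nodes. For a set $S$ of nodes put $\phi(S)=\sum_{u\in S}u^{-1/2}$.

\medskip\noindent{\bf Lemma 1.} {\it Whp, for every hub $x$, every color and every $k\ge1$ with $h(x)+k/\ell\le1-2\delta$, the set $S$ of ends of arms from $x$ with that color and length $k$ satisfies}
\[
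\phi(S)\gtrsim N^{h(x)+k/\ell-1/2},\qquad |S|\gtrsim N^{h(x)+k/\ell-\delta}.
\]

\noindent{\it Proof.} Use only regular bulk nodes of the given color. Put $t_j=(c_0\ln N)^jx^{-1/2}$, where $c_0<1$ is a small constant. I construct disjoint sets $S_0=\{x\}$, $S_1\subset B$, $S_2\subset A$, $S_3\subset B,\dots$ such that $t_j\le\phi(S_j)\le2t_j$ and each node of $S_{j+1}$ has a neighbor in $S_j$.

For $j\le k$ one has $N^{2\delta-1/2}\le t_j\le N^{1/2-2\delta}$, while a bulk node contributes at most $N^{\delta-1/2}$ to $\phi$. The bulk nodes already used therefore contribute $O(N^{-\delta})$ to $\sum1/u$. This sum remains at least $c\ln N$ over the unused nodes of $A$, and likewise of $B$.

If $j$ is even, examine the unused nodes $v\in B$ one at a time. Accept $v$ if its first stub lands in $S_j$, and stop when $\phi$ reaches $t_{j+1}$. At most, such a stub is known to have missed some earlier sets, which are disjoint from $S_j$. The trials are thus conditionally independent, and by Eq.~(\ref{stub}) they succeed with probability at least $c\phi(S_j)/\sqrt v$.

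If $j$ is odd, expose the second stubs of the nodes of $S_j$, which have not been looked at before. Since $\phi(S_j)\le\sqrt u$ for $u\in A$, an unused $u\in A$ is hit with probability at least $c\phi(S_j)/\sqrt u$. These events are negatively associated, as in any balls-and-bins experiment, so Chernoff bounds apply \cite{DR}. Accept hit nodes until $\phi$ reaches $t_{j+1}$.

In both cases the amount of $\phi$ available has mean at least $c\,t_j\ln N$, which exceeds $2t_{j+1}$ if $c_0$ is small. The step therefore fails with probability at most $\exp(-cN^\delta)$, and it overshoots by less than $t_{j+1}$. A union bound covers all $x$, colors and $j$. Finally $S\supset S_k$ and $|S|\ge N^{1/2-\delta}\phi(S)$. \hfill$\square$

\medskip
The next lemma controls the traffic on a typical copy of a small motif. Let $F$ be a connected labeled graph, with distance $d_F$. A {\it shortcut} of $F$ is a path of $\cG$ that joins distinct nodes $p,p'$ of $F$, has no link or inner node in $F$, and has length at most $d_F(p,p')$. If $F\subset\cG$ has no shortcut, every shortest path between two of its nodes stays in $F$. To see this, cut the path at its visits to $F$: any piece outside $F$ would be a shortcut. Put
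\[
\gamma(F)=\min_{p\ne p'}\big[1-h(p)-h(p')-d_F(p,p')/\ell\big].
\]

\noindent{\bf Lemma 2.} {\it Let $\cF$ be a family of connected labeled graphs, fixed before the stubs land, of total weight $\lesssim M$. Suppose each member $F$ has $O(\ell)$ nodes, no bulk node of color $3$ or $4$, and $\gamma(F)\ge\delta$. Then whp all but $MN^{-\delta/4}$ of the members present in $\cG$ have these properties.

(i) $F$ has no shortcut, and each node $p$ of $F$ has at most $N^{h(p)+\delta}$ links outside $F$.

(ii) For all nodes $p,p'$ of $F$, possibly equal, the shortest paths whose first and last nodes in $F$ are $p$ and $p'$ carry traffic at most $N^{1+h(p)+h(p')+2\delta}$.

(iii) Let $x\ne y$ be hubs of $F$ with heights at most $1-2\delta-r/\ell$, where $r\ge1$. Suppose $\gamma(F^+)\ge3\delta$ whenever $F^+$ is $F$ with arms of length $r$ and colors $3$ and $4$ added at $x$ and $y$, respectively. Then the shortest paths that run through $F$ from $x$ to $y$ carry traffic at least $N^{H-3\delta}$, where $H=h(x)+h(y)+2r/\ell$.}

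\medskip\noindent{\it Proof.} Take a fixed list of configurations that share no link with $F$ and have total weight $\lesssim K$. Let $Z$ be the number of them present in $\cG$. Eq.~(\ref{first}) and Markov's inequality give
\begin{equation}
P(F\subset\cG,\ Z>N^{\delta/2}K)\lesssim a(F)N^{-\delta/2}.
\label{markov}
\end{equation}
Sum over $F\in\cF$ and apply Markov's inequality again. Given $N^{o(1)}$ such lists for each $F$, whp all but $MN^{-\delta/4}$ of the members present satisfy $Z\le N^{\delta/2}K$ for all their lists.

For (i), the possible shortcuts have $K=N^{-\gamma(F)}$ by Eq.~(\ref{two}), so $Z<1$. The links at $p$ have $K=N^{h(p)}$.

For (ii), a pair of nodes contributes at most one unit of traffic. If it contributes at all, its two nodes are reached from $p$ and $p'$ by paths of total length at most $D\le(1+\delta)\ell$. These paths may be trivial, and share no link with $F$ or with each other. By Eq.~(\ref{one}), such pairs of paths have $K=N^{h(p)+h(p')+1+\delta}$.

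For (iii), list the triples made of two arms and a shortcut of the resulting $F^+$. Eqs.~(\ref{one}) and (\ref{two}) give $K=N^{H-3\delta}$, so $Z\le N^{H-5\delta/2}$. By Lemma~1, the arms present have $\gtrsim N^{H-2\delta}$ distinct pairs of ends. Almost all these pairs thus belong to some $F^+$ without a shortcut. Each such pair sends its whole unit of traffic through $F$ from $x$ to $y$. \hfill$\square$

\medskip
It remains to find the motifs. Write $\sigma(W)=\sum_{i\in W}\sigma_i$. If $f$ is supported on $W$, subtracting its $\sigma$-weighted mean and using the Cauchy--Schwarz inequality gives
\begin{equation}
\lambda_2\le Q(f)\,\big[1+\sigma(W)/\sigma(W^c)\big].
\label{test}
\end{equation}

Suppose first that $\alpha>0$. Take $\eta>0$ small and $\delta\le\min(\eta/8,\alpha\eta/3)$, and set
\[
L=\lfloor(\tfrac13-3\eta)\ell\rfloor,\qquad r=\lfloor(\tfrac13+\eta)\ell\rfloor .
\]
Let $X$ be the set of regular nodes in $(N^{1/3}/2,N^{1/3}]$, which have height $1/3+o(1)$, and fix $y\in X$. Let $\cF$ consist of the chains $v_0,v_1,\dots,v_L$ in which $v_0,\dots,v_{L-2}$ is an arm of color $1$ from $y$, the node $v_{L-1}$ is late, and $x=v_L$ lies in $X\setminus\{y\}$. By Eq.~(\ref{two}), $\cF$ has total weight $\lesssim M=N^{L/\ell}$.

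About that many chains are present. Expose the stubs of the nodes up to $N/2$, and let $S$ be the set of ends of the arms of color $1$ and length $L-2$ from $y$. Lemma~1 gives $\phi(S)\gtrsim MN^{-1/6}$, and $\phi(X\setminus\{y\})\gtrsim N^{1/6}$. Each late node, independently, sends its first stub to $S$ and its second to $X\setminus\{y\}$ with probability $\gtrsim M/N$. So whp there are $\gtrsim M$ chains with distinct late nodes.

A graph $F^+$ built on a chain has just two hubs, $x$ and $y$. According to whether a pair of nodes contains two, one or no hubs, their distance in $F^+$ is at most $L$, $L+r$ or $L+2r$. Hence
\[
\gamma(F^+)\ge\min(3\eta,\,2\eta-\delta,\,\eta-2\delta)-o(1)\ge3\delta .
\]
Lemma~2 applies, and $\gtrsim M$ chains with distinct late nodes have properties (i)--(iii).

For such a chain, let $\Lambda$ be the traffic that traverses it from end to end, and let $T$ be all the other traffic that visits its interior $W=\{v_1,\dots,v_{L-1}\}$. By (i), a path counted in $T$ has its first or last chain node in $W$. Properties (iii) and (ii) then give
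\[
\Lambda\ge N^{4/3+2\eta-4\delta},\qquad T\le N^{4/3+4\delta}\le N^{-\eta}\Lambda .
\]
Each link of the chain has load between $\Lambda$ and $\Lambda+T$, so $b^\alpha=(1+o(1))\Lambda^\alpha$ on the chain. Each node of $W$ has at most $N^{2\delta}$ further links. They lead off the chain and have load at most $T$, so their values of $b^\alpha$ add up to at most $N^{2\delta-\alpha\eta}\Lambda^\alpha\le N^{-\delta}\Lambda^\alpha$.

Take $f(v_i)=\sin(\pi i/L)$, with $f=0$ off the chain. Then
\[
Q(f)=(1+o(1))\Big(1-\cos\frac\pi L\Big)+O(N^{-\delta}).
\]
Alternating the signs of $f$ gives instead $Q=2-o(1)$, so $\lambda_N\to2$. Now choose, among the chains above, the one with the smallest $\Lambda$. It has $\sigma(W)\le3L\Lambda^\alpha$. Their last links are distinct and each has $b^\alpha\ge\Lambda^\alpha$, so $\sigma(W^c)\gtrsim M\Lambda^\alpha$. Eq.~(\ref{test}) yields $\lambda_2\le(1+o(1))\pi^2/(2L^2)$. Thus $R_\alpha\ge(4-o(1))L^2/\pi^2$, which is Eq.~(\ref{pos}) for small $\eta$.

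For $\alpha<0$ the strong links are those with little traffic, and the motif is an odd cycle through a large hub. The link opposite the hub is useless to all traffic bound for that hub. Let $y$ be the oldest regular node, so $h(y)=1/2-o(1)$. Let $X$ now be the set of regular nodes in $(N^{1-4\delta}/2,N^{1-4\delta}]$, which are hubs of height $2\delta+o(1)$. With $\delta$ small, set
\[
k=\lceil2m\delta\ell\rceil,\qquad r=\lfloor(\tfrac12-(2m+8)\delta)\ell\rfloor .
\]
Let $J_1<J_2<J_3$ be the last three blocks of $\lfloor N^{1-\delta}\rfloor$ nodes.

A member of $\cF$ consists of two arms from $y$, of length $k$ and colors $1$ and $2$, and nodes $u\in J_1$, $v\in J_2$, $z\in J_3$, linked as follows. Node $u$ is linked to the end of the first arm and to $m-1$ nodes of $X$. Node $v$ is linked to the end of the second arm, to $u$, and to $m-2$ nodes of $X$. Node $z$ is linked to $v$ and to one node of $X$. These $2m-2$ nodes of $X$ are distinct.

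There are at most $N^{3-3\delta}$ choices of $u,v,z$. The paths from $y$ to $u$ and to $v$ each contribute weight $\lesssim N^{2m\delta-1/2}$. The links $uv$ and $vz$ each contribute $\lesssim N^{-1}$, and each link to $X$, summed over $X$, contributes $\lesssim N^{-2\delta}$. The total weight is therefore $\lesssim M=N^\delta$.

Again about that many members are present. By Lemma~1 and Eq.~(\ref{stub}), a late stub lands on the end of an arm of the required kind with probability $\gtrsim N^{2m\delta-1/2}$. It lands in $X$, avoiding any bounded set of nodes, with probability $\gtrsim N^{-2\delta}$. It lands in a set of $n$ older regular late nodes with probability at least $cn/N$. Expose $J_1$, $J_2$ and $J_3$ in turn and apply a Chernoff bound each time. Whp this produces $\gtrsim N^{1/2+\delta}$ suitable regular nodes $u$, then $\gtrsim N^{4\delta}$ suitable regular nodes $v$, and finally $\gtrsim N^\delta$ nodes $z$ that complete a member of $\cF$.

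Form $F^+$ by adding arms at $y$ and at any node $x\in X$ of $F$. Every node of $F^+$ is within distance $k+r+3$ of $y$, and all nodes but $y$ have height at most $2\delta+o(1)$. Hence $\gamma(F^+)\ge6\delta-o(1)$, and Lemma~2 applies. Also apply Eq.~(\ref{markov}) to the further links from $u$ or $v$ to younger nodes, which have $K=N^{-\delta}$. Whp some member $F$ has properties (i)--(iii) and no such link. Since $u$ and $v$ each have their full $m$ older neighbors in $F$, all their links belong to $F$.

Exactly $2m$ links leave $W=\{u,v\}$. Each lies on the unique shortest path of $F$ from some $x\in X$ to $y$. By (iii), each has load at least $N^{3/2-(4m+18)\delta}$. On the other hand, $u$ and $v$ are equidistant from $y$ in $F$. By (i), no shortest path that uses $uv$ can contain $y$, so (ii) gives $b_{uv}\le N^{1+7\delta}$.

The loads of all links add up to at most $N^2D$, and there are at least $N-1$ links. Some link other than $uv$ therefore also has load at most $N^{1+7\delta}$. Consequently $\sigma(W)$ and $\sigma(W^c)$ are both at least $N^{-|\alpha|(1+7\delta)}$. With $f$ the indicator of $W$, Eq.~(\ref{test}) gives
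\[
\lambda_2\le4m\,N^{-|\alpha|[1/2-(4m+25)\delta]}.
\]
Since $\lambda_N\ge1$ and $\delta$ is arbitrarily small, Eq.~(\ref{neg}) follows, and the theorem is proved.

The theorem is asymptotic and does not contradict the simulations. At $N=1024$ one has $\ell\approx3.6$, far too small for long chains to matter, and the proof does not locate the crossover. It also leaves open the exact order of $R_\alpha$ for $\alpha\ne0,1$, other attachment rules, and the age-ordered coupling of Ref.~\cite{Hwang}. What it establishes is that the resemblance between load weighting and degree normalization noted in Ref.~\cite{Matias} is confined to finite sizes, although both give every node the same total input. For any oscillator with a bounded stability interval and any fixed $\alpha\ne0$, a sufficiently large Barab\'asi--Albert network whp fails the stability criterion at every coupling strength.

\end{document}
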